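\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\PP{{\mathbb P}}
\def\sD{{\mathscr D}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}
\def\sH{{\mathscr H}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\fg{{\mathfrak g}}
\def\ord{\operatorname{ord}}
\def\ini{\operatorname{in}}
\def\wt{\operatorname{wt}}
\def\rk{\operatorname{rk}}
\def\Ob{\operatorname{Ob}}
\def\Gr{\operatorname{Gr}}
\def\sHom{{\mathscr H}\!om}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[The Brill-Noether theorem with many ramification points]
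{The Brill-Noether theorem with many ramification points in positive
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, the Brill-Noether theorem holds with ramification
imposed at two general points, and can fail with three. We prove it for any
number of points, as long as the total ramification imposed away from two of
them stays below a bound of order $pg/r^2$. The dependence on $p$ and $g$ is
optimal. It follows that for special linear series of dimension $r$ the full
Eisenbud-Harris theorem holds once $p\geq 33(r+1)^2$, whatever the genus and
degree. We also treat arbitrary ramification at $m$ points in every
characteristic when $g\geq \frac92 r(r+1)^2(m-2)$.
\end{abstract}
\maketitle

\section{Introduction}

Eisenbud and Harris proved that in characteristic $0$, the $\fg^r_d$s on a
general curve with prescribed ramification at general points form a space of
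the expected dimension (Theorem 4.5 of \cite{eh}). Their proof rests on the
Pl\"ucker formula. It survives in characteristic $p>d$, where inseparability
cannot occur (see \cite{os-lls}), but for smaller $p$ the statement can be
false. Osserman \cite{os-bn}, using the chains of elliptic curves of Welters
\cite{we}, proved it in every characteristic for two marked points, and Chan,
Osserman and Pflueger \cite{cop} added the corresponding Gieseker-Petri
theorem. For more points, Osserman \cite{os-def} treated separable pencils by
deformation theory, and Challenor \cite{ch} studied the effect of wild
ramification and inseparability on the dimension.

We show here that the amount of ramification which can safely be imposed at
further points grows like the \emph{product} of the characteristic and the
genus.

\begin{thm}\label{thm:main} Let $k$ be algebraically closed of characteristic
$p>0$. Fix $g\geq 0$, $d\geq r\geq 1$, $m\geq 2$, and sequences
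$0\leq\alpha^i_0\leq\dots\leq\alpha^i_r\leq d-r$ for $i=1,\dots,m$. Write
$|\alpha^i|=\sum_j\alpha^i_j$, and set
$$\rho:=(r+1)(d-r)-rg-\sum_{i=1}^m|\alpha^i|,\qquad
w:=\sum_{i=3}^m|\alpha^i|.$$
Assume one of the following:
\begin{enumerate}
\item[(a)] $p>r^2$ and $g\geq 8(r+1)^2\left\lceil 2w/(p-r^2)\right\rceil$;
\item[(b)] $p>r^2$, $w\leq (p-r^2)g$, and $|\alpha^i|\leq 1$ for all $i\geq 3$;
\item[(c)] $g\geq \frac92 r(r+1)^2(m-2)$.
\end{enumerate}
Let $(C,P_1,\dots,P_m)$ be a general $m$-marked curve of genus $g$ over $k$.
Then the space $G^r_d(C,(P_i,\alpha^i)_i)$ of $\fg^r_d$s with ramification at
least $\alpha^i$ at each $P_i$ is nonempty if and only if
\begin{equation}\label{eq:schubert}
\sigma_{\alpha^1}\cdots\sigma_{\alpha^m}\cdot\sigma_{(0,1,\dots,1)}^{\,g}\neq 0
\end{equation}
in the Chow ring of $G(r+1,d+1)$, and in that case it has pure dimension
$\rho$.
\end{thm}

As usual, if the sections of a $\fg^r_d$ vanish at $P$ to orders
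$a_0<\dots<a_r$, its ramification sequence at $P$ is $(a_j-j)_j$, and
$\sigma_\alpha$ is the Schubert class of codimension $|\alpha|$. A $\fg^r_d$ is
\emph{separable} if its Wronskian (formed with Hasse derivatives) is nonzero,
that is, if it is ramified at only finitely many points.

Theorem \ref{thm:main} replaces the condition $p>d$ in the Eisenbud-Harris
theorem by a condition of the shape $p>c_r(1+d/g)$, with $c_r$ depending only
on $r$.

\begin{cor}\label{cor:main} Let $g\geq 1$ and $\rho_0=(r+1)(d-r)-rg$. If
$$p>r^2+32(r+1)^2\rho_0/g,$$
then the conclusion of Theorem \ref{thm:main} holds for every $m$ and all
$\alpha^1,\dots,\alpha^m$. In particular, this is so whenever $d\leq g+r$ and
$p\geq 33(r+1)^2$.
\end{cor}

\begin{rems} (i) Nothing is assumed about $d$, $\alpha^1$ or $\alpha^2$ in
Theorem \ref{thm:main}. For $m=2$ condition (c) is vacuous, and we obtain the
theorem of \cite{os-bn}, with its nonemptiness criterion expressed by Schubert
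calculus.

(ii) We give examples in Remark \ref{rem:sharp} showing that the conclusion
can fail for $w=(p-1)g+1$ whenever $p>r$, even with simple ramification, and
that it can fail whenever $g<\frac12(r+1)(m-2)$. Thus (b) is sharp for $r=1$,
and asymptotically sharp as $p\to\infty$ for each $r$. For fixed $r$, the
bounds in (a), (c) and Corollary \ref{cor:main} have the right order of
magnitude. One would like to know the exact thresholds, and we have not found
them: in (a) and (c) a factor of order $r^2$ separates our bounds from the
examples.

(iii) In view of \cite{os-def}, one might hope to drop all hypotheses by
discarding the inseparable series. This is false already for $r=2$; see Remark
\ref{rem:separable}.
\end{rems}

\begin{rem}\label{rem:reduce} Only the upper bound on the dimension needs
proof. Indeed, the usual construction by Schubert conditions produces a
relative space, proper over the moduli stack $\cM_{g,m}$ over $\mathbb Z$, all
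of whose components have dimension at least $\rho+\dim\cM_{g,m}$. (If
$(g,m)=(0,2)$, add a point with no condition.) In characteristic $0$ the
generic fiber is nonempty exactly when \eqref{eq:schubert} holds (Theorem 5.42
of \cite{hm}), and then every fiber is nonempty by properness. Conversely, if
the generic fiber in characteristic $p$ is nonempty of dimension at most
$\rho$, then a component meeting it is too large to lie in characteristic $p$.
It therefore dominates $\cM_{g,m}$, and \eqref{eq:schubert} holds.
\end{rem}

With three or more points, a degeneration to rational and elliptic curves may
carry inseparable limit linear series with negative $\rho$, so a dimension
count on the special fiber does not suffice. We instead attach a positive
integer $\Psi$ to any counterexample with three marked points, using its
obstruction space. We bound $\Psi$ in one moderately large genus, and then show
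that its maximum drops each time the genus is raised by two. A chain of
three-pointed curves gives the general case.

Some ingredients are borrowed. The obstruction space is a ramified version of
the kernel of the map $\mu_1$ of Arbarello and Cornalba \cite{ac}. Lemma
\ref{lem:elliptic}(b) adapts the Wronskian argument of Brownawell and Masser
\cite{bm}. Proposition \ref{prop:slope} adapts to characteristic $p$, and to
moving flags, the analysis of Harder-Narasimhan filtrations under isomonodromy
by Landesman and Litt \cite{ll}, which builds on \cite{bhh}. We claim no
novelty for the elementary Lemmas \ref{lem:jump}, \ref{lem:node} and
\ref{lem:collide}.

\section{Obstructions}

We fix $p$ and $r$. Curves are defined over algebraically closed extensions $K$
of $k$. A marked curve is \emph{generic} if it maps to the generic point of
$\cM_{g,m}$ over $k$. By constructibility, it is enough to prove our results
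for generic curves.

\begin{notn} Let $C$ be a smooth projective curve with a nonempty set $S$ of
marked points, and write $\Gamma(\sL)=H^0(C\setminus S,\sL)$. A nonzero tensor
$\xi\in\Gamma(\sL_1)\otimes\dots\otimes\Gamma(\sL_n)$ expands at $P\in S$ as a
Laurent series in $n$ copies $x_1,\dots,x_n$ of a local parameter. Let
$\ord_P\xi$ be the lowest total degree which occurs, and $\ini_P\xi$ the part
of that degree, which is well defined up to a scalar. For $n=2$ we put
$(x_1,x_2)=(u,1)$ and regard $\ini_P\xi$ as a Laurent polynomial in $u$.

Call a basis \emph{adapted} to $P$ if its elements have distinct orders at $P$.
Any finite-dimensional space of sections has a basis adapted to two given
points. In adapted bases, the order of a tensor is the least order of its
terms. In particular, if $V\subseteq\Gamma(\sL)$ has orders $a_j$ at $P$, and
$\det V$ denotes the alternating tensor of a basis, then
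$\ord_P\det V=\sum_j a_j$.

If $\dim V=r+1$, put $\wt_P(V)=\sum_j(a_j-j)$. For $T\subseteq S$ containing
all poles of $V$, put
$$\rho_T(V)=(r+1)(\deg\sL-r)-rg-\sum_{P\in T}\wt_P(V).$$
This is unchanged when $\sL$ is twisted by a divisor supported on $T$, and we
use such twists without comment to regard $V$ as a $\fg^r_d$.
\end{notn}

If $s_0,\dots,s_r$ is a basis adapted to $P$ and $Q$, and $s_j$ has $e_j$ zeros
(and no poles) away from $P$ and $Q$, then
\begin{equation}\label{eq:zeros}
\rho_{P,Q}(V)=\sum_j e_j-rg.
\end{equation}

Our first lemma turns emptiness statements into dimension bounds.

\begin{lem}\label{lem:jump} Let $Z\subseteq G^r_d(C)$ be a closed irreducible
subvariety whose general member has weight $n$ at $P$. Then some member of $Z$
has weight at least $n+\dim Z$ at $P$.
\end{lem}

\begin{proof} Let $a$ be the vanishing sequence at $P$ of the general member.
The locus where the sequence differs from $a$ is cut out locally by one minor
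of the matrix of Taylor coefficients. By induction, it is enough to show that
if this locus is empty, then $Z$ is a point. In that case the section vanishing
to order $a_r$ defines a morphism from $Z$ to the affine variety
$\operatorname{Sym}^{d-a_r}(C\setminus P)$, which must be constant. So the line
bundle is constant, and $Z$ lies in an open Schubert cell, which is again
affine.
\end{proof}

Say that $\xi=\sum_j s_j\otimes t_j$ is \emph{double} if it vanishes to order
at least $2$ along the diagonal of $C\times C$. In local trivializations, this
means that
\begin{equation}\label{eq:double}
\sum_j s_jt_j=0\quad\text{and}\quad\sum_j t_j\,ds_j=0.
\end{equation}

\begin{defn} Let $S=\{P_1,P_2,P_3\}$ and $V\subseteq\Gamma(\sL)$. For
$i\geq 0$, let $\Ob^i(V)$ be the space of double tensors in
$V\otimes\Gamma(\omega_C\otimes\sL^{-1})$ with order at least $i$ at $P_1$ and
at least $0$ at $P_2$ and $P_3$.

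Let $\sE(V)$ be the vector bundle which equals $V^*\otimes\sL$ away from $S$,
and equals $\bigoplus_j s_j^*\otimes\sL(-a_jP)$ near $P\in S$, where $(s_j)$ is
a basis adapted to $P$ with orders $a_j$. The inclusion of $V$ in $\Gamma(\sL)$
is a global section $s$ of $\sE(V)$, and
$$\deg\sE(V)=\dim V\cdot\deg\sL-\sum_{P\in S}\ord_P\det V.$$
\end{defn}

\begin{lem}\label{lem:ob} If $V$ is a $\fg^r_d$ on a generic $3$-marked curve
$(C,S)$, then $\dim\Ob^0(V)\geq-\rho_S(V)$.
\end{lem}

\begin{proof} Consider the moduli stack of $3$-marked curves with a $\fg^r_d$
having exactly the vanishing sequences of $V$, together with a basis up to
scaling. Since $(C,S)$ is generic, its local dimension at our point is at least
$3g+(r+1)^2-1$. The three vanishing filtrations map this stack to a product of
three flag varieties. The fiber through our point therefore has a tangent space
of dimension
$$h^1\geq 3g+(r+1)^2-1-3\tbinom{r+1}{2}.$$

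Let $\sD$ be the sheaf of differential operators on $\sL$ of order at most $1$
with symbol in $T_C(-S)$. A tangent vector to the fiber is given by a cocycle
$\delta_{\beta\gamma}$ in $\sD$, deforming $(C,S,\sL)$, and local sections
$s_\beta$ of $\sE(V)$ with $s_\beta-s_\gamma=\delta_{\beta\gamma}s$. So the
tangent space is $\mathbb H^1$ of the complex $\sD\to\sE(V)$,
$\delta\mapsto\delta s$. We have $\mathbb H^0=0$, because $H^0(\sD)$ consists
of scalars. By Serre duality, $\mathbb H^2$ is dual to the kernel of
$H^0(\sE(V)^*\otimes\omega_C)\to H^0(\sD^*\otimes\omega_C)$. The source consists
of the tensors of nonnegative order along $S$, and the kernel is defined by
\eqref{eq:double}. Thus $\dim\Ob^0(V)=h^1+\chi(\sD)-\chi(\sE(V))$. The lemma
follows from $\chi(\sD)=1-4g$ and
$$\chi(\sE(V))=(r+1)(d+1-g)-\sum_{P\in S}\wt_P(V)-3\tbinom{r+1}{2}.$$
\end{proof}

\begin{defn} Let $V$ be a $\fg^r_d$ on a generic $3$-marked curve with
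$\rho_S(V)<0$. Let $\nu=\nu(V)\geq 0$ be maximal with $\Ob^\nu(V)\neq 0$, and set
$$\Psi(V)=-\rho_S(V)+r\nu+\dim\Ob^\nu(V).$$
\end{defn}

Taking initial forms at $P_1$ embeds $\Ob^\nu(V)$ in the space of polynomials
$\sum_{j=0}^r c_ju^{a_j}$ with $\sum c_j=0$. Hence $1\leq\dim\Ob^\nu(V)\leq r$,
and the sum of the last two terms of $\Psi$ increases strictly whenever $\nu$
does.

For $N$ large, the spaces $V\otimes H^0(\omega_C\otimes\sL^{-1}(NS))$ form a
vector bundle on $G^r_d(C)$, and $\Ob^i(V)$ is the kernel of a map from it to
another vector bundle. So $\dim\Ob^i(V)$ is upper semicontinuous. Consequently
$\Psi$ is upper semicontinuous, and it increases strictly under a
specialization which lowers $\rho_S$.

\section{The base cases}

We start with three facts about elliptic curves. The first is the genus-$1$
case of \cite{os-bn}.

\begin{lem}\label{lem:elliptic} Let $E$ have genus $1$ and $S=\{P,Q\}$, with
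$P-Q$ not torsion. Let $(\sL,V)$ be a $\fg^r_d$ on $E$.
\begin{enumerate}
\item[(a)] We have $\rho_{P,Q}(V)\geq 0$. If equality holds, then $\sL$ is
trivial on $E\setminus S$.
\item[(b)] If $p>r$ and $V$ is inseparable, then $\rho_{P,Q}(V)\geq p-r^2$.
\item[(c)] A nonzero double tensor
$\xi\in\Gamma(\sL)\otimes\Gamma(\sL^{-1})$ has $\ord_P\xi+\ord_Q\xi\leq-2$.
\end{enumerate}
\end{lem}

\begin{proof} As $P-Q$ is not torsion, a rational section of a line bundle is
determined up to a scalar by its divisor on $E\setminus S$. Take $s_j$ and
$e_j$ as in \eqref{eq:zeros}. At most one $e_j$ is zero, and (a) follows.

In (b), the $s_j$ are linearly dependent over $K(E)^p$. Take a minimal relation
$\sum_{j\in J}f_j=0$, with $f_j=h_j^ps_j$ and $|J|=n+1$. Any $n$ of the $f_j$
have the same nonzero Wronskian $W$ up to sign, and $\operatorname{div}W$ has
degree $nd$. Let $D_j$ be $\operatorname{div}f_j$ minus the $e_j$ zeros of
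$s_j$ on $E\setminus S$, and let $D=\min_{j\in J} D_j$. At each point, compute
$W$ by omitting an index where this minimum is attained. Since the $h_j^p$
factor out of the Wronskian, we find
$$\operatorname{div}W\geq\sum_{j\in J}D_j-D-\tbinom n2(P+Q).$$
The $h_j$ are not all proportional, so some $D_i-D$ is nonzero on
$E\setminus S$, where it is divisible by $p$. Thus $\deg D\leq d-e_i-p$, and
taking degrees above gives $\sum_{j\in J}e_j\geq p+e_i-n(n-1)$. Also
$e_i+\sum_{j\notin J}e_j\geq r-n$, as at most one $e_j$ is zero. By
\eqref{eq:zeros}, $\rho_{P,Q}(V)\geq p-n^2\geq p-r^2$.

For (c), write $\xi=\sum c_{ij}s_i\otimes t_j$ in bases adapted to $P$ and $Q$,
and suppose $\ord_P\xi+\ord_Q\xi\geq-1$. The products $s_it_j$ with
$c_{ij}\neq 0$ are sections of one line bundle of degree at most $1$. So they
are proportional, with at most one zero on $E\setminus S$, and a pair
$(s_i,t_j)$ is determined by which factor has that zero. Since $\xi$ vanishes
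on the diagonal, it must have the form $s\otimes t+s'\otimes t'$ where $s/s'$
has a simple zero. But \eqref{eq:double} then gives $d(s/s')=0$, which is
absurd.
\end{proof}

The key point is to understand equality in (c). For $\nu\geq 0$, put
$$I_\nu=\{n\in\mathbb Z: n\geq\nu/2,\ n\neq\nu,\nu+1\},\qquad
b_n=u^{-1}+u^{\nu+1}-u^n-u^{\nu-n},$$
and let $B_\nu$ be the span of the $b_n$ for $n\in I_\nu$.

\begin{lem}\label{lem:rigid} Let $(E,Q)$ be an ordinary elliptic curve over an
algebraically closed field $K_0$. Let $K$ be the algebraic closure of $K_0(E)$,
let $P\in E(K)$ be the generic point, and let $S=\{P,Q\}$. Suppose that
$\xi\in\Gamma(\sO)\otimes\Gamma(\sO)$ is double, with $\ord_P\xi=\nu\geq 0$ and
$\ord_Q\xi=-\nu-2$, and that $\ini_Q\xi$ has coefficients in $K_0$. Then
$$(\ini_Q\xi)(u^{-1})\in uB_\nu,\qquad\text{but}\qquad
\ini_P\xi\notin u^aB_\nu\ \text{ for all }a\in\mathbb Z.$$
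\end{lem}

\begin{proof} Take $Q$ as origin, with a local parameter $x$ defined over
$K_0$. For $n\neq 0$, let $\phi_n=x^{-n-1}+\cdots$ be the function with divisor
$$n(P)-(n+1)(Q)+([-n]P).$$
Thus $\phi_{-1}=1$, and we also put $\phi_0=1$. For $n\neq 0,-1$ the function
$\phi_n$ has a simple zero away from $S$. These functions, together with $1$
and a function with simple poles at $P$ and $Q$, form a basis of $\Gamma(\sO)$
adapted to both points. Let
$$H=H^0\big(\sO((\nu+2)Q-\nu P)\big)=\langle\phi_\nu,\phi_{\nu+1}\rangle.$$
The hypotheses on $\xi$ imply that
\begin{equation}\label{eq:shape}
\xi=\sum_{n\neq-1,0,\nu,\nu+1}c_n\,\phi_n\otimes\phi_{\nu-n}
+f\otimes 1+1\otimes f',\qquad f,f'\in H,
\end{equation}
where the $c_n$, and the coefficients of $\phi_{\nu+1}$ in $f$ and $f'$, lie in
$K_0$. For $n\in I_\nu$, the tensor
$$\xi_n=(\phi_n\otimes 1-1\otimes\phi_n)
(\phi_{\nu-n}\otimes 1-1\otimes\phi_{\nu-n})$$
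is double and has this shape. We claim that $\xi$ is a $K_0$-linear combination
of the $\xi_n$.

We will specialize $P$ to a point $\bar P$ of exact order $N\geq 2$, which
exists because $E$ is ordinary. Let $v$ be the order of vanishing along
$P=\bar P$. The \emph{reduction} of a function or form is obtained by scaling
it to have $v=0$ and then setting $P=\bar P$. The order of $\phi_n$ at $Q$ is
preserved by reduction unless $[n]\bar P=Q$. So for $n\neq 0$,
\begin{equation}\label{eq:val}
v(\phi_n)=0\ \text{ if }N\nmid n,\qquad v(\phi_n)<0\ \text{ if }N\mid n.
\end{equation}
The reduction $U$ of $\phi_N$ has divisor $N(\bar P)-N(Q)$. It is not a $p$th
power, since the order of $\bar P$ is exactly $N$, so $dU\neq 0$.

To prove the claim, subtract multiples of the $\xi_n$ so that $c_n=0$ for
$n<\nu/2$, and also for $n=\nu/2$ if $p$ is odd. By \eqref{eq:double},
\begin{equation}\label{eq:exact}
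\sum_n c_n\phi_{\nu-n}\,d\phi_n+df=0.
\end{equation}
Suppose some $c_n$ is nonzero, and let $N\in I_\nu$ be the largest such index.
There are three cases.

First suppose $N\geq\nu/2+1$. Then $N\geq 2$ and $N\nmid\nu+1$. Write
$f=c\phi_{\nu+1}+\gamma\phi_\nu$. By \eqref{eq:val}, the term
$c_N\phi_{\nu-N}d\phi_N$ has $v<0$, while all other terms of \eqref{eq:exact},
except possibly $\gamma\,d\phi_\nu$, have $v\geq 0$. For $\nu=0$ this is a
contradiction. For $\nu>0$, equation \eqref{eq:exact} shows that
$\gamma\in K_0(P)$, and that the reductions of $\phi_{\nu-N}d\phi_N$ and
$d\phi_\nu$ are proportional. Comparing divisors, the first is proportional to
$\bar\phi_\nu\,dU/U$, where $\bar\phi_\nu$ is the reduction of $\phi_\nu$. So
$d\bar\phi_\nu/\bar\phi_\nu$ is regular away from $\bar P$ and $Q$. This is
false: $\bar\phi_\nu$ has a simple zero at $[-\nu]\bar P$, and $N$ divides
neither $\nu$ nor $\nu+1$.

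Otherwise $N=\lceil\nu/2\rceil$, and the sum in \eqref{eq:exact} has a single
term. If $p=2$, then $c_N\phi_{\nu-N}=df/d\phi_N$ is a square, like every
derivative in characteristic $2$. But it has a simple zero.

If $p$ is odd, then $\nu=2N-1$ and $N\geq 2$. As $\phi_{N-1}\phi_N\in H$,
equation \eqref{eq:exact} puts the Wronskian
$\phi_{N-1}d\phi_N-\phi_Nd\phi_{N-1}$ of the pencil
$H'=H^0(\sO((N+1)Q-(N-1)P))$ in $dH$. Let $\psi$ have simple poles at $\bar P$
and $Q$ only. Then $H'$ has a basis reducing to $U,U\psi$, and $H$ has a basis
reducing to $U^2,U^2\psi$. So $U^2d\psi$, $d(U^2)$ and $d(U^2\psi)$ are linearly
dependent, and hence so are $d\psi$, $dU/U$ and $\psi\,dU/U$. However, the last
two are independent and are odd under $z\mapsto\bar P-z$, while $d\psi$ is
nonzero and even.

Therefore all $c_n$ vanish, and what remains of $\xi$ is
$f\otimes 1-1\otimes f$ with $df=0$. A nonconstant element of $H$ has one or two
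zeros on $E\setminus S$. So either $f$ is constant and the remainder is zero,
or $p=2$ and $f=c\,\phi_{\nu/2}^2$ with $c\in K_0$, and the remainder is
$c\,\xi_{\nu/2}$. This proves the claim.

We return to the original $\xi=\sum_{n\in I_\nu}\lambda_n\xi_n$, with
$\lambda_n\in K_0$. Since $(\ini_Q\xi_n)(u^{-1})=ub_n$, the first assertion
follows. For the second, write $\phi_n\phi_{\nu-n}=\phi_{\nu+1}+\mu_n\phi_\nu$.
Up to a scalar, the part of $\xi$ of degree $\nu$ at $P$ is
$$\sum_n\lambda_n\mu_n(u^n-1)(u^{\nu-n}-1)=\sum_n\lambda_n\mu_n(b_n-b_\nu).$$
The products $\phi_n\phi_{\nu-n}$ for $n\in I_\nu\cup\{\nu+1\}$ are linearly
independent over $K_0$, as one sees by applying \eqref{eq:val} with $N$ the
largest index in a relation. Hence $\sum\lambda_n\mu_n\neq 0$. Moreover
$b_\nu\notin B_\nu$: for $\nu>0$ look at the constant term, and for $\nu=0$ note
that a nonzero element of $B_0$ involves some $u^n$ with $n\geq 2$. Thus
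$\ini_P\xi\notin B_\nu$. Finally, $\ini_P\xi$ and all elements of $B_\nu$ are
invariant under $u^i\mapsto u^{\nu-i}$, which rules out
$\ini_P\xi\in u^aB_\nu$ for $a\neq 0$.
\end{proof}

We next bound $\Psi$ in a suitable starting genus. When $V$ may be inseparable,
the following takes the place of the Pl\"ucker formula. Set
$$h_0=\tbinom{r+1}{2}+\left\lfloor(r+1)^2/4\right\rfloor.$$

\begin{prop}\label{prop:slope} On a generic $3$-marked curve $(C,S)$ of genus
$h_0$, every $V\subseteq\Gamma(\sL)$ with $\dim V\leq r+1$ has
$\deg\sE(V)\geq 0$.
\end{prop}

\begin{proof} Take a counterexample with $\dim V$ minimal. Pullback under
relative Frobenius gives another, on a curve which is again generic, and
replaces $\sE=\sE(V)$ by its pullback. After enough such pullbacks the
Harder-Narasimhan factors of $\sE$ are strongly semistable (Theorem 2.7 of
\cite{la}), and tensor products of strongly semistable bundles are semistable
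\cite{rr}. Let $\sF$ be the maximal destabilizing subbundle. Since $\sE$ has a
nonzero section, $\deg\sF\geq 0$, so $\sF\neq\sE$. Every nonzero subsheaf of
$\sHom(\sF,\sE/\sF)$ then has negative degree.

The generic fiber of $\sF$ defines a map from $C$ to a Grassmannian $\Gr$ of
subspaces of $V^*$. If it were constant, then $\sE/\sF$ would be $\sE(V_1)$ for
a proper subspace $V_1$, contradicting minimality. So it factors as a power of
Frobenius $C\to C_1$ followed by a map $\varphi:C_1\to\Gr$ with
$d\varphi\neq 0$. Here $(C_1,S)$ is generic. Let
$\sH\subseteq\varphi^*T_{\Gr}$ be the subsheaf of sections whose pullback to
$C$ is a regular section of $\sHom(\sF,\sE/\sF)$. Its nonzero subsheaves have
negative degree, and its rank is at most $\lfloor(r+1)^2/4\rfloor$.

Use a basis of $V$ adapted to $P_1$ and $P_2$. All three vanishing flags are
then defined over an algebraically closed field $k_1$ of transcendence degree
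at most $\binom{r+1}{2}$ over $k$. Let $K_1$ be the residue field of
$(C_1,S,\varphi)$ in an \'etale chart of the stack of marked maps to $\Gr$ over
$k_1$. Its transcendence degree over $k_1$ is at least $3h_0-\binom{r+1}{2}$.
The derivations $\delta$ of $K_1/k_1$ embed in the tangent space
$H^0(\varphi^*T_{\Gr}/T_{C_1}(-S))$ of this stack. Explicitly, one lifts
$\delta$ locally to a derivation $\tilde\delta$ of $\sO_{C_1}$ preserving the
ideal of $S$, and applies $\tilde\delta$ to the coordinates of $\varphi$.

We check that the result lies in $\sH$. There is a condition only at $P\in S$.
Take a basis $(s_j)$ over $k_1$ adapted to $P$, with orders $a_j$. Near $P$,
the subbundle $\sF$ projects isomorphically to a sum of some of the summands
$s_i^*\otimes\sL(-a_iP)$, say for $i\in I$. So it is generically spanned by
vectors $s_i^*+\sum_{j\notin I}f_{ij}s_j^*$, where $f_{ij}\in K_1(C_1)$ has
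order at least $a_j-a_i$ on $C$. The matrices satisfying these same
inequalities are the local sections of $\sHom(\sF,\sE/\sF)$. As $\tilde\delta$
does not lower orders at $P$, the matrix $(\tilde\delta f_{ij})$ is one of
them. Taking $\delta=0$ shows that $T_{C_1}(-S)\subseteq\sH$, and we obtain
$$h^0\big(\sH/T_{C_1}(-S)\big)\geq 3h_0-\tbinom{r+1}{2}.$$

On the other hand, let $\sG$ be the subsheaf of $\sH/T_{C_1}(-S)$ generated by
global sections. Its preimage in $\sH$ has negative degree, so
$\deg\sG\leq 2h_0$. Since $\sG$ contains a trivial bundle with torsion
quotient,
$$h^0(\sG)\leq\deg\sG+\rk\sG\leq 2h_0+\left\lfloor(r+1)^2/4\right\rfloor-1.$$
The two estimates contradict the definition of $h_0$.
\end{proof}

\begin{cor}\label{cor:start} Let $V$ be a $\fg^r_d$ with $\rho_S(V)<0$ on a
generic $3$-marked curve of genus $h\geq 1$.
\begin{enumerate}
\item[(a)] If $V$ is separable, then $\Psi(V)\leq(4r^2+3r)h$.
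\item[(b)] If $h=h_0$, then $\Psi(V)\leq 3rh_0$.
\end{enumerate}
\end{cor}

\begin{proof} Let $\nu=\nu(V)$, and take a nonzero $\xi\in\Ob^\nu(V)$.

In (a), the Wronskian has degree $(r+1)(d+r(h-1))$ and vanishes at each $P$ to
order at least $\wt_P(V)$. Hence $-\rho_S(V)\leq r(r+2)h$. Because the
Wronskian is nonzero, the order $\kappa$ of vanishing of $\xi$ along the
diagonal is at most $r$. The leading term of $\xi$ there is a nonzero rational
section of $\omega_C^{\kappa+1}$, regular away from $S$, of order at least
$\ord_P\xi-\kappa$ at $P\in S$. So $\nu\leq(r+1)(2h-2)+3r$. Altogether
$\Psi(V)\leq r(3r+4)h+r^2-r\leq(4r^2+3r)h$.

In (b), Proposition \ref{prop:slope} gives $-\rho_S(V)\leq rh_0$. Let $n$ be the
rank of $\xi$, so that $\xi\in V_1\otimes W_1$ with
$\dim V_1=\dim W_1=n\leq r+1$. In bases adapted to $P$ the matrix of $\xi$ is
invertible, and a nonzero term of its determinant shows that
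$n\ord_P\xi\leq\ord_P\det V_1+\ord_P\det W_1$. Summing over $S$ and applying
Proposition \ref{prop:slope} to $V_1$ and $W_1$ gives $\nu\leq 2h_0-2$, and (b)
follows.
\end{proof}

\section{The degeneration}

We only need to specialize linear series, never to smooth them, but we must
specialize tensors along with them.

\begin{sit}\label{sit:family} Let $X_0$ be a stable marked curve over $K$ with
two smooth components $Y$ and $Z$ meeting at one node $Q$. Let $X$ be a
smoothing over $R=K[[\pi]]$ whose geometric generic fiber is a generic marked
curve. One obtains such an $X$ by sending local coordinates on the moduli stack
to algebraically independent power series.
\end{sit}

After a finite extension of $R$, any given linear series on the geometric
generic fiber is defined over the fraction field. Since $X_0$ is of compact
type, its line bundle extends to $X$, with any prescribed degree on $Y$.

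Given a line bundle $\sL$ on $X$ and a finite-dimensional
$W\subseteq\Gamma(\sL)$ on the generic fiber, the elements of $W$ regular at
the generic point of $Y$ form a lattice. Their restrictions form a space $W_Y$
of the same dimension, with poles only at $Q$ and at the specializations of
poles of $W$. By taking tensor products of lattices, we define $W_Y$ also when
$W$ is a space of tensors. In particular a nonzero tensor $\xi$ has a nonzero
reduction $\xi_Y$, defined up to a scalar, and every nonzero element of $W_Y$
arises in this way. Reductions of double tensors are double, and reductions of
inseparable series are inseparable.

\begin{lem}\label{lem:node} Let $\xi$ be a nonzero tensor on the generic fiber.
\begin{enumerate}
\item[(a)] At a marked point $P$ on $Y$ we have $\ord_P\xi_Y\geq\ord_P\xi$. In
case of equality, $\ini_P\xi$ specializes to $\ini_P\xi_Y$.
\item[(b)] We have $\ord_Q\xi_Y+\ord_Q\xi_Z\geq 0$. In case of equality, the two
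initial forms correspond under $x_i\mapsto x_i^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof} For (a), expand in a parameter along the section $P$. For (b),
the complete local ring at $Q$ is $R[[x,y]]/(xy-\tau)$, with $x$ a parameter on
$Y$. Trivialize the line bundles and substitute $y=\tau/x$, to write
$\xi=\sum_Ic_Ix^I$ with $I\in\mathbb Z^n$. Let $\gamma(i)$ be the least
valuation $v(c_I)$ with $I$ of total degree $i$. Then $\ord_Q\xi_Y$ is the
smallest $i$ minimizing $\gamma(i)$, and $-\ord_Q\xi_Z$ is the largest $i$
minimizing $\gamma(i)+iv(\tau)$. As $v(\tau)>0$, the second is at most the
first. If both equal $i$, then both initial forms consist of the terms of
degree $i$ and valuation $\gamma(i)$.
\end{proof}

Applied to $\det V$, this gives the familiar additivity of the Brill-Noether
number: for a set $T$ of marked points,
\begin{equation}\label{eq:add}
\rho_T(V)\geq\rho_{(T\cap Y)\cup\{Q\}}(V_Y)+\rho_{(T\cap Z)\cup\{Q\}}(V_Z).
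\end{equation}
Induction on the genus and Lemma \ref{lem:elliptic}(a),(b) now yield the
following. The case $g=0$ is \eqref{eq:zeros}.

\begin{cor}\label{cor:two} A $\fg^r_d$ on a generic $2$-marked curve of genus
$g$ has $\rho_{P_1,P_2}(V)\geq 0$. If it is inseparable and $p>r^2$, then
$\rho_{P_1,P_2}(V)\geq(p-r^2)g$.
\end{cor}

Points of small total weight can be merged into one.

\begin{lem}\label{lem:collide} Let $V$ be a $\fg^r_d$ on a generic marked curve
of genus $g\geq 1$, and $T$ a nonempty set of marked points. Then the generic
curve in which $T$ is replaced by a single point $Q$ has a $\fg^r_d$ with weight
at least $\min\{p-r,\sum_{P\in T}\wt_P(V)\}$ at $Q$, and with weights at least
those of $V$ at the other marked points.
\end{lem}

\begin{proof} We may assume $|T|\geq 2$. Let $Y=\PP^1$ carry the points of $T$,
with $Q=\infty$, and let $Z$ be generic. Extend $\sL$ with degree $0$ on $Y$.
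Then $V_Y$ is a space of polynomials, of degrees $n_0<\dots<n_r$ say. By Lemma
\ref{lem:node}, $V_Z$ is a $\fg^r_d$ with $\wt_Q(V_Z)\geq\sum(n_j-j)$. If
$n_r\geq p$, this is at least $p-r$. If $n_r<p$, the Wronskian of $V_Y$ is a
nonzero polynomial of degree $\sum(n_j-j)$, which is therefore at least
$\sum_{P\in T}\wt_P(V)$.
\end{proof}

We come to the main step. Fix $t\in\mathbb N\cup\{\infty\}$. Let $\cB_g(t)$ be
the collection of $\fg^r_d$s, of any degree, on generic $3$-marked curves of
genus $g$, which satisfy
$$\rho_S(V)<0\qquad\text{and}\qquad\rho_{P_1,P_2}(V)<t.$$
Let $\Psi_g$ be the supremum of $\Psi$ on $\cB_g(t)$, so that $\Psi_g=-\infty$ if
$\cB_g(t)$ is empty and $\Psi_g>0$ otherwise. Since $\Psi$ is a constructible
function, it takes the same values over any algebraically closed field of
definition of the generic curve.

\begin{prop}\label{prop:descent} We have $\Psi_{g+1}\leq\Psi_g$ and
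$\Psi_{g+2}\leq\Psi_g-1$.
\end{prop}

\begin{proof} Let $(Z,Q,P_2,P_3)$ be the generic curve of genus $g$ over the
algebraic closure $K_0$ of the function field of $\cM_{g,3}$, with $Q$ as first
marked point. Let $K$ and $(Y,P_1,Q)=(E,P,Q)$ be as in Lemma \ref{lem:rigid},
and form $X$ as in Situation \ref{sit:family}. Let $V\in\cB_{g+1}(t)$ be a
series on the generic fiber, and put $\nu=\nu(V)$. By \eqref{eq:add} and Lemma
\ref{lem:elliptic}(a), we have $V_Z\in\cB_g(t)$ and
\begin{equation}\label{eq:rho}
-\rho_S(V_Z)\geq-\rho_S(V)+\rho_{P_1,Q}(V_Y)\geq-\rho_S(V),
\end{equation}
where $S$ denotes the three marked points of the curve in question.

Reduce a nonzero $\xi\in\Ob^\nu(V)$ using $\sL$ and
$\omega_{X/R}\otimes\sL^{-1}$. The sheaf $\omega_{X/R}$ restricts to
$\omega_Y(Q)$ and $\omega_Z(Q)$. So if we measure orders with respect to
$\omega_Y\cong\sO_Y$ and $\omega_Z$, Lemmas \ref{lem:node} and
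\ref{lem:elliptic}(c) give
\begin{equation}\label{eq:chain}
\ord_Q\xi_Z\geq-2-\ord_Q\xi_Y\geq\ord_{P_1}\xi_Y\geq\ord_{P_1}\xi=\nu.
\end{equation}
Hence $\Ob^\nu(V)_Z\subseteq\Ob^\nu(V_Z)$. With \eqref{eq:rho} this shows that
$\Psi(V)\leq\Psi(V_Z)$, which is the first assertion.

Call a series $V'$ \emph{exceptional} if there is an integer $a$ such that all
initial forms of $\Ob^{\nu(V')}(V')$ at the first marked point lie in
$u^aB_{\nu(V')}$. This is unaffected by twisting and by field extension. We
claim that if $\Psi(V)=\Psi_g$, then $V_Z$ is defined over $K_0$ and is
exceptional, while $V$ is not exceptional.

Indeed, in this case $\Psi(V)=\Psi(V_Z)=\Psi_g$. This forces
$$\rho_{P_1,Q}(V_Y)=0,\qquad \nu(V_Z)=\nu,\qquad \Ob^\nu(V)_Z=\Ob^\nu(V_Z),$$
and equality holds throughout \eqref{eq:chain}. If $V_Z$ were not defined over
$K_0$, its closure in the space of linear series on $Z$ over $K_0$ would have
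positive dimension. By Lemma \ref{lem:jump}, it would then specialize to a
member of $\cB_g(t)$ with greater weight at $Q$, and hence with $\Psi>\Psi_g$.
So $V_Z$ is defined over $K_0$.

Take any nonzero element of $\Ob^\nu(V_Z)$ defined over $K_0$, and write it as
$\xi_Z$ with $\xi\in\Ob^\nu(V)$. By Lemma \ref{lem:node}(b), $\ini_Q\xi_Y$ has
coefficients in $K_0$ after scaling. By Lemma \ref{lem:elliptic}(a), we can
trivialize $\sL$ on $Y\setminus\{P_1,Q\}$. This preserves the orders of
$\xi_Y$, and multiplies its initial forms by powers of $u$ which do not depend
on $\xi$. Thus Lemma \ref{lem:rigid} applies to $\xi_Y$. Its first assertion
shows that $V_Z$ is exceptional. Its second shows that $\ini_{P_1}\xi_Y$ lies in
no $u^aB_\nu$. These spaces are defined over $\mathbb F_p$, so by Lemma
\ref{lem:node}(a) the same holds for $\ini_{P_1}\xi$. This proves the claim.

Now suppose that $\Psi_{g+2}=\Psi_{g+1}=\Psi_g$ is finite. Apply the claim to a
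series in genus $g+2$ attaining this value. We get an exceptional series $V'$
in genus $g+1$ with $\Psi(V')=\Psi_g$. It is defined over the algebraic closure
of the function field of $\cM_{g+1,3}$, so we may place it on the generic fiber
of the family above. The claim then says that $V'$ is not exceptional, a
contradiction.
\end{proof}

\begin{cor}\label{cor:three} The collection $\cB_g(\infty)$ is empty for
$g\geq(6r+1)h_0$. If $p>r^2$ and $h\geq 1$, then $\cB_g(h(p-r^2))$ is empty for
$g\geq 8(r+1)^2h$.
\end{cor}

\begin{proof} By Proposition \ref{prop:descent}, if $\Psi_h\leq M$ for an integer
$M\geq 0$, then $\cB_g(t)$ is empty for $g\geq h+2M$. The first statement now
follows from Corollary \ref{cor:start}(b). For the second, all members of
$\cB_h(h(p-r^2))$ are separable by Corollary \ref{cor:two}, so Corollary
\ref{cor:start}(a) applies, and $1+2(4r^2+3r)\leq 8(r+1)^2$.
\end{proof}

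\begin{proof}[Proof of Theorem \ref{thm:main}] Call $(g;w_3,\dots,w_m)$
\emph{good} if every $\fg^r_d$ of any degree on a generic $m$-marked curve of
genus $g$, with $\wt_{P_i}(V)\geq w_i$ for $i\geq 3$, satisfies
$\rho_{P_1,P_2}(V)\geq\sum w_i$. By Lemma \ref{lem:jump}, a component of
$G^r_d(C,(P_i,\alpha^i)_i)$ of dimension $n$ contains a series with
$\rho_{P_1,P_2}(V)\leq\rho+w-n$. So if $(g;|\alpha^3|,\dots,|\alpha^m|)$ is good,
then $n\leq\rho$, and we are done by Remark \ref{rem:reduce}.

Points of weight $0$ may be forgotten, and $(g;\emptyset)$ is good by Corollary
\ref{cor:two}. Given two good tuples of positive genus, glue the second marked
point of one curve to the first marked point of the other. By \eqref{eq:add},
adding the genera and concatenating the weights gives a good tuple. In
particular, goodness persists when $g$ increases. It remains to divide the
points $P_3,\dots,P_m$ into groups, and to find enough genus for each group.

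For (c), the tuple $((6r+1)h_0;w_3)$ is good for every $w_3$ by Corollary
\ref{cor:three}, and
$$(6r+1)h_0\leq\tfrac14(6r+1)(3r+1)(r+1)\leq\tfrac92r(r+1)^2.$$

For (a), put $q=p-r^2$. By Corollary \ref{cor:three}, $(8(r+1)^2h;w_3)$ is good
if $w_3\leq hq$. By Lemma \ref{lem:collide}, the case $h=1$ extends to any
collection of points of total weight at most $q$. Let each point of weight
$w_i>q/2$ form its own group, with $h=\lceil w_i/q\rceil\leq 2w_i/q$. Collect
the other points into groups with $h=1$, closing a group as soon as its weight
exceeds $q/2$. Every group except possibly the last has $h$ at most $2/q$ times
its weight. So the sum of the $h$ is at most $\lceil 2w/q\rceil$, as required.

For (b), it is enough to show that $(1;1,\dots,1)$ is good when the number $n$
of weights is at most $q$. Suppose $V$ is a counterexample, so that
$\rho_{P_1,P_2}(V)<n$. Let $K_0$ be the algebraic closure of the field of moduli
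of $(C,P_1,P_2)$. By Lemmas \ref{lem:jump} and \ref{lem:elliptic}(a), the closure
of $V$ in $G^r_d(C)$ over $K_0$ has dimension less than $n$. So $V$ is defined
over an algebraically closed extension of $K_0$ of transcendence degree less
than $n$. By Lemma \ref{lem:elliptic}(b) it is separable, so its ramification
points are defined over the same field. They cannot include $n$ independent
generic points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}] By Lemma \ref{lem:jump} and
Remark \ref{rem:reduce}, we must rule out a $\fg^r_d$, say $V$, on a generic
marked curve, of total weight greater than $\rho_0$ at the marked points. By
Corollary \ref{cor:two} we may assume $\rho_0\geq 0$.

If $g<8(r+1)^2$, the hypothesis gives $\rho_0<p-r$. Merging all the points by
Lemma \ref{lem:collide} produces a $\fg^r_d$ of weight greater than $\rho_0$ at
one generic point, contrary to Corollary \ref{cor:two}.

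If $g\geq 8(r+1)^2$, number the points so that $\wt_{P_1}(V)>0$. Choose integers
$0\leq w_i\leq\wt_{P_i}(V)$ for $i\geq 3$ with sum $w=\rho_{P_1,P_2}(V)+1$. Then
$w\leq\rho_0$, so
$$\left\lceil\frac{2w}{p-r^2}\right\rceil\leq
\left\lceil\frac{g}{16(r+1)^2}\right\rceil\leq\frac{g}{8(r+1)^2}.$$
By the proof of (a), the tuple $(g;w_3,\dots,w_m)$ is good, which contradicts
the choice of $w$.

The last assertion holds because $\rho_0\leq g$ when $d\leq g+r$.
\end{proof}

\begin{rem}\label{rem:sharp} Here are the examples which limit possible
improvements. On any marked curve, Riemann-Roch provides a nonzero section
$f_n$ of $\sO((n+g)P_2-nP_1)$ for each $n$. Choose $0\ll n_1\ll\dots\ll n_r$.

If $p>r$, let $V=\langle 1,f_1^p,f_{n_2},\dots,f_{n_r}\rangle$. By
\eqref{eq:zeros}, $\rho_{P_1,P_2}(V)\leq(p-1)g$. At every other point $P$, the
section $(f_1-f_1(P))^p$ shows that $V$ is ramified. Imposing the ramification
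of $V$ at $P_1$ and $P_2$, and simple ramification at $(p-1)g+1$ further
points, gives a nonempty space with $\rho<0$.

For any $p$, let $V=\langle 1,f_{n_1}^p,\dots,f_{n_r}^p\rangle$. Then
$\rho_{P_1,P_2}(V)\leq(p-1)rg$, and $V$ has weight at least
$(p-1)\binom{r+1}{2}$ at every other point. This gives a nonempty space with
$\rho<0$ as soon as $2g<(r+1)(m-2)$.

Finally, every curve has a pencil of degree at most $(g+3)/2$. If $d\geq g+r$
and $r<p\leq 2d/(g+3)$, its $p$th power is contained in a $\fg^r_d$, which is
ramified everywhere. So the bound on $p$ in Corollary \ref{cor:main} must grow
at least linearly in $d/g$, and since $\rho_0\leq(r+1)d$ it grows no faster.
\end{rem}

\begin{rem}\label{rem:separable} Excess dimension can also occur among
separable series. For $p\geq 5$ and $c\in k$, consider the $\fg^2_{p+3}$ on
$\PP^1$ spanned by
$$s_0=x^2-x,\qquad s_1=x^p-x^3,\qquad s_2=x^p(x^3-1+cs_0).$$
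Its vanishing sequence is $(1,3,p)$ at $0$ and $(0,3,p+1)$ at $\infty$. At $1$ it
is again $(1,3,p)$, as shown by the basis $s_0$, $s_1+3s_0$, $s_2+s_1-cs_0$.
Each of these sequences has distinct residues modulo $p$, so the series is
separable and tamely ramified. Each has weight $p+1$, so $\rho=0$. Yet
different values of $c$ give different series, because $x^ps_0$ has degree
$p+2$. Since any three points of $\PP^1$ are general, the ramified
Brill-Noether theorem fails here even on the separable locus.
\end{rem}

\end{document}
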